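\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\mm{{\mathfrak m}}
\def\WW{{\mathcal W}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\def\qed{{\hfill $\Box$}}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf On the Number of Moduli
\vspace{0.3cm}\\
of Spherical Tube Hypersurfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation} \small \sl Isaev, Fels and Kaup found all signatures $(k,q)$, $k\ge q$, $k+q=n$, for which there are infinitely many affine equivalence classes of $(k,q)$-spherical tube hypersurfaces in $\CC^{n+1}$. We ask on how many real parameters these classes depend. We show that the answer is $q^3/6+O(n^2)$ and find its order of magnitude uniformly in the signature. At both ends of the range of $k$ we find it exactly. For every $q\ge2$ it is at most $\binom{q+3}{4}-q^2$, with equality if and only if $n\ge q(q+5)/2$. If $k-q$ is fixed and $q$ is large, it equals $\binom q3$.
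\end{quotation}

\section{Introduction}

A {\it tube hypersurface}\, in $\CC^{n+1}$, $n\ge1$, is a set $M=\Sigma+i\RR^{n+1}$, where the {\it base}\, $\Sigma$ is a connected smooth hypersurface in $\RR^{n+1}$. Two tube hypersurfaces are {\it affinely equivalent}\, if a real affine transformation carries one base onto the other. Let $n=k+q$ with $k\ge q\ge0$. One calls $M$ {\it $(k,q)$-spherical}\, if it is locally CR-equivalent to the quadric
$$
\hbox{Im}\,z_0=|z_1|^2+\dots+|z_k|^2-|z_{k+1}|^2-\dots-|z_n|^2.
$$
For instance, with $x_j:=\hbox{Re}\,z_j$, each real cubic form $\gamma$ in $q$ variables gives the $(k,q)$-spherical tube
\begin{equation}
x_0=\sum_{j=1}^qx_jx_{q+j}+\sum_{j=2q+1}^nx_j^2+\gamma(x_1,\dots,x_q).\label{cubictube}
\end{equation}
Spherical tubes are real-analytic and extend to closed spherical tubes \cite{I2}. Affine equivalence will always refer to these extensions.

The number of affine classes is finite for $q=0$ (Dadok and Yang \cite{DY}), for $q=1$ (Isaev and Mishchenko \cite{IM}), and for $q=2$, $n\le6$ (Isaev \cite{I1}, \cite{I4}). The main theorem of \cite{I3} says that it is uncountable whenever $q\ge2$ and $n\ge7$. It is proved by means of two one-parameter families built from binary quartics. Fels and Kaup \cite{FK1} showed that the number is also uncountable for $k=q=3$, using (\ref{cubictube}). They further reduced the classification to that of real and complex local Gorenstein algebras. Large classes of such algebras of socle degrees 3 and 4 are constructed in \cite{FK2}, and those of socle degree 3 are classified by cubic forms (see \cite{ER1}, \cite{FK2}). For $q\ge3$ no explicit classification of spherical tubes is available, and these constructions bound the size of the set of classes only from below.

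Here we bound it from both sides. Define the {\it number of moduli}\, $\mu(k,q)$ as the largest $d$ for which there is a smooth function $F(x,\tau)$ on a product of balls in $\RR^n\times\RR^d$ such that the tubes $x_0=F(x,\tau)$ are $(k,q)$-spherical and pairwise affinely non-equivalent. We will see that $\mu(k,q)=0$ exactly when the number of classes is finite. Thus the theorem of \cite{I3} is the inequality $\mu(k,q)\ge1$ for $q\ge2$, $n\ge7$.

\begin{theorem}\label{theorem1}\sl There is an absolute constant $C$ such that for all signatures
$$
\binom q3\le\mu(k,q)\le\frac{q^3}{6}+Cn^2.
$$
If $n\le q(q+5)/2$, then also $\mu(k,q)\ge(q^3+n^2)/6-5qn$.
\end{theorem}

\noindent The last inequality shows that the term $Cn^2$ has the correct order. The theorem is proved in Section \ref{proof1}. The main step is a bound for the dimension of the set of real solutions of the Gauss equations that is quadratic in the dimensions involved, although the number of unknowns is cubic (Lemma \ref{gauss}).

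For fixed $q$ the number of moduli eventually stops growing. We find both its final value and the dimension in which this value is reached.

\begin{theorem}\label{theorem2}\sl For all $k\ge q\ge2$ one has
$$
\mu(k,q)\le\binom{q+3}{4}-q^2,
$$
and equality holds if and only if $n\ge q(q+5)/2$.
\end{theorem}

\noindent For $q=2$ this gives one modulus for $n\ge7$ and none for $n\le6$, in agreement with \cite{I1}, \cite{I3}. For $q=3,4,5$ it gives exactly $6$, $19$, $45$ moduli, starting from $n=12$, $18$, $25$, respectively. At the opposite end of the range, no family has more moduli than (\ref{cubictube}).

\begin{theorem}\label{theorem3}\sl For every $r\ge0$ there is $q_0$ such that $\mu(q+r,q)=\binom q3$ for all $q\ge q_0$.
\end{theorem}

\noindent Theorems \ref{theorem2} and \ref{theorem3} are proved in Sections \ref{proof2} and \ref{proof3}. Between their ranges we do not determine $\mu(k,q)$ exactly. However, Theorems \ref{theorem1} and \ref{theorem2} imply that for all $k\ge q\ge3$ the ratio of $\mu(k,q)$ to
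$$
q^3+\min(n,q^2)^2
$$
lies between two positive absolute constants.

The lower bounds come from the standard construction of Gorenstein algebras from forms, and the bound $\binom q3$ is implicit in \cite{FK1}, \cite{FK2}. The new part is the upper bounds. Their closest relative is Poonen's theorem \cite{Po1} that the variety of all commutative algebras of rank $n$ has dimension $\frac2{27}n^3+O(n^{8/3})$, obtained by the method of Sims \cite{S} (see \cite{LQ} for recent work on the related enumeration of finite groups and rings). For complex punctual Gorenstein schemes of length $n$ in $e$-space, Pattanayak \cite{Pa} gives a dimension bound with leading term $en^2/4$. These results do not involve the signature. From Sims we take the idea of generating all products from a small subspace, and from Kempf, Kirwan and Ness \cite{Ke}, \cite{Ki}, \cite{N} the normalization used in Lemma \ref{gauss}.

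\section{Proof of Theorem \ref{theorem1}}\label{proof1}

All families of algebras and forms below are semialgebraic, and so are the equivalence relations on them. We use cell decomposition, semialgebraic choice and the fibre dimension formula (see \cite{BCR}, \cite{D}). In particular, each family has a semialgebraic set of representatives. Its dimension is independent of choices and is called the {\it number of moduli}\, of the family. For a finite union of families this number is the maximum of the individual numbers, so we may always fix discrete invariants. A family of dimension $a$ whose classes all have dimension $b$ has $a-b$ moduli. All algebras are commutative and associative.

The first lemma is essentially due to Fels and Kaup \cite{FK1}. We prove it in the form we need.

\begin{lemma}\label{dictionary}\sl The number $\mu(k,q)$ equals the number of moduli, up to isomorphism, of real unital algebras $A$ of dimension $n+2$ that admit a linear functional $\lambda$ for which the form $\lambda(ab)$ has signature $(k+1,q+1)$. It vanishes if and only if the number of affine classes is finite.
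\end{lemma}

\noindent {\bf Proof:} Write the projective closure of the quadric as $h(v,v)=0$, where $h$ is a Hermitian form on $\CC^{n+2}$ of signature $(k+1,q+1)$. Recall that CR-equivalences between real-analytic Levi non-degenerate hypersurfaces extend holomorphically, and that local automorphisms of the quadric are projective (see \cite{CM}, \cite{I4}).

Let $M\ni0$ be a closed spherical tube and $\varphi$ a local equivalence with the quadric at $0$. Imaginary translations become projective automorphisms. Hence $\varphi(Z)=[e^{H(Z)}v]$, where $H(Z)=\sum z_jH_j$ and $H_0,\dots,H_n$ are commuting $h$-self-adjoint operators. Since $\varphi$ is biholomorphic, $v,H_0v,\dots,H_nv$ is a basis. An operator commuting with all $H_j$ is thus determined by its value at $v$, so the complex span of $1,H_0,\dots,H_n$ is an algebra. Its self-adjoint part $A$, which is the real span, is then a real algebra. For $\lambda(a):=h(av,v)$ the form $\lambda(ab)$ has the required signature, and $\lambda(1)=0$. The base of $M$ is linearly equivalent to the component $\Sigma_\lambda$ through $0$ of the hypersurface $\{\lambda(e^a)=0\}\subset A/\RR1$. The formula for $\varphi$ gives a local equivalence at each point of $M$, and any other differs from it by a projective map. So the isomorphism class of $A$ depends only on the affine class of $M$.

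Conversely, let $A$, $\lambda$ be as in the lemma. Replacing $\lambda$ by $\lambda(u^2\,\cdot)$, with $u$ invertible and isotropic, we get $\lambda(1)=0$. The map $a\mapsto[e^{a/2}]\in\PP(A\otimes\CC)$ shows that the tube over $\Sigma_\lambda$ is $(k,q)$-spherical and has algebra $A$. For fixed $A$, the non-degenerate functionals with $\lambda(1)=0$ form finitely many path components. Along a path we can write $\lambda_s=\lambda_0(e^{a_s}\,\cdot)$ with $a_s$ continuous and $a_0=0$, and then $\Sigma_{\lambda_s}=\Sigma_{\lambda_0}-a_s$. Thus the map from affine classes to isomorphism classes is surjective and finite-to-one.

An analytic cell of pairwise non-isomorphic algebras yields, after shrinking, a smooth family of pairwise non-equivalent tubes. For the opposite inequality, note that the Taylor coefficients at $0$ of the defining function of a tube are rational functions of $\lambda$ and of the structure constants in the basis $1,H_0,\dots,H_n$. By Hilbert's basis theorem, a jet of some fixed order determines the tube. A representative of the class of $A$ is therefore a semialgebraic function of this jet. Given a family $F(x,\tau)$ as in the definition of $\mu$, Baire's theorem provides a closed ball in $\RR^d$ that is mapped continuously and finite-to-one into one cell of representatives. Such a map cannot lower dimension.\qed
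\vspace{0.3cm}

A {\it metric algebra}\, is a finite-dimensional nilpotent algebra $V$ with a non-degenerate symmetric form such that $\langle uv,w\rangle$ is symmetric in $u,v,w$. Then $\Ann V=(V^2)^\perp$. We call $V$ {\it reduced}\, if $\Ann V\subset V^2$. Splitting off a complement to $\Ann V\cap V^2$ in $\Ann V$, we write any $V$ as the orthogonal sum of a reduced algebra and an algebra with zero product. The {\it index}\, of a real metric algebra is the smaller of its numbers of positive and negative squares. When counting such algebras we change the sign of the form, if necessary, so that the index is the number of negative squares.

An algebra $A$ as in Lemma \ref{dictionary} is an orthogonal product of local algebras $A_i$ over ${\mathbb K}=\RR$ or $\CC$ with residue field ${\mathbb K}$. If $A_i\ne{\mathbb K}$, then
\begin{equation}
A_i={\mathbb K}1\oplus V_i\oplus{\mathbb K}\sigma,\qquad u\cdot v=uv+\langle u,v\rangle\sigma\quad(u,v\in V_i),\label{local}
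\end{equation}
where $\sigma$ spans the socle and $V_i$ is a metric algebra over ${\mathbb K}$, namely the maximal ideal modulo the socle. For a real factor $A_i\ne\RR$ let $a_i$ be the index of the reduced part of $V_i$. For a complex factor let $a_i:=\dim_\CC A_i-1$. In both cases $\lambda(ab)$ has at least $a_i+1$ negative squares on $A_i$, so
\begin{equation}
\sum_{A_i\ne\RR}(a_i+1)\le q+1.\label{budget}
\end{equation}

We can now prove the lower bounds. Let $E=\RR^q$. We identify a form of degree $d$ on $E$ with its polarization, a functional on $S^dE$. Call a quartic $T$ {\it semipositive}\, if the bilinear form $T(fg)$ on $S^2E$ is positive semidefinite. Let $K$ be its kernel and $B:=S^2E/K$. Semipositive quartics with $K=0$ form an open set. It is non-empty, since it contains the functional of integration over a sphere. Given also a cubic $\gamma$, we make $E\oplus B\oplus E^*$ a metric algebra by using the natural pairing on $E\oplus E^*$, the form induced by $T$ on $B$, and the products
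$$
xy:=[xy]+\gamma(x,y,\cdot),\qquad x[f]:=T(xf\,\cdot)\qquad(x,y\in E,\ f\in S^2E),
$$
all others being zero. If $\dim B\le n-2q$, we form (\ref{local}) and multiply by $n-2q-\dim B$ copies of $\RR$. This gives an algebra $A_{T,\gamma}$ as in Lemma \ref{dictionary}, in which $\lambda(x^3)=\gamma(x)$ and $\lambda(x^4)=T(x)$ for $x\in E$.

If $T=0$ and $\gamma$ depends essentially on all variables, the associated graded algebra of the non-trivial local factor recovers $\gamma$ up to a linear substitution. Hence $\mu(k,q)\ge\binom{q+2}3-q^2=\binom q3$. Similarly, the choice $\gamma=0$, $K=0$ gives
\begin{equation}
\mu(k,q)\ge\binom{q+3}4-q^2\quad\hbox{for}\quad n\ge2q+\binom{q+1}2=\frac{q(q+5)}2.\label{lowerquartic}
\end{equation}
Now let $n\le q(q+5)/2$, and let $s\le q$ be the largest integer with $\binom{s+1}2\le n-2q$. Take all semipositive $T$ in the first $s$ variables and all $\gamma$. The quartics contribute $\binom{s+3}4=\frac16\binom{s+2}2\left(\binom{s+2}2-1\right)\ge(n-2q)^2/6$ parameters. A pair $(T,\gamma)$ is determined by $q$ elements of $A_{T,\gamma}$ and a functional, so each isomorphism class of pairs has dimension at most $(q+1)(n+2)\le4qn$. This proves the last inequality of the theorem.

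For the upper bound we need three lemmas. The first is an analogue of a familiar construction for metric Lie algebras (cf. \cite{KO}).

\begin{lemma}\label{ideal}\sl Every isotropic ideal of a metric algebra $V$ lies in an ideal $I$ that is a maximal isotropic subspace and satisfies $I^\perp I^\perp=0$.
\end{lemma}

\noindent {\bf Proof:} Take $I$ maximal among isotropic ideals containing the given one. Then $W:=I^\perp/I$ is a $V$-module in which no non-zero isotropic vector is annihilated by $V$. If $VW\ne0$, the last non-zero space $V^jW$ is annihilated by $V$, hence orthogonal to $VW\supset V^jW$, a contradiction. So $VW=0$, and $W$ has no non-zero isotropic vectors. Finally, $\langle I^\perp I^\perp,V\rangle=\langle I^\perp,VI^\perp\rangle=0$.\qed
\vspace{0.3cm}

A symmetric bilinear map $\theta$ into a space with a symmetric form is {\it flat}\, if $\langle\theta(x,y),\theta(z,w)\rangle$ is symmetric in all four arguments. These are the Gauss equations of a flat submanifold.

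\begin{lemma}\label{gauss}\sl Let $B$ be a real $b$-dimensional space with a non-degenerate symmetric form having $t$ negative squares. The flat maps $\RR^m\times\RR^m\to B$ form a set of dimension at most $t\binom{m+1}2+m^2+6b^2$.
\end{lemma}

\noindent {\bf Proof:} Diagonalize the form and fix the $t$ negative components of the map. The other $p=b-t$ components are symmetric matrices $\omega_\alpha$ satisfying
\begin{equation}
\sum\omega_\alpha\otimes\omega_\alpha\in{\mathcal R}+S^4,\label{gausseq}
\end{equation}
where ${\mathcal R}$ is a fixed tensor and $S^4$ is the space of symmetric 4-tensors. The linearization of this equation is
\begin{equation}
\sum(\omega_\alpha\otimes\eta_\alpha+\eta_\alpha\otimes\omega_\alpha)\in S^4.\label{lin}
\end{equation}
The group $GL_m(\RR)\times O_p$ acts on tuples $\omega=(\omega_\alpha)$, changing only ${\mathcal R}$ in (\ref{gausseq}). Call a tuple {\it good}\, if it lies in a coordinate subspace $P$ such that the solutions $\eta\in P$ of (\ref{lin}) form a space of dimension at most $5p^2$. There are finitely many $P$. Looking at tangent spaces of cells, we see that for each ${\mathcal R}$ the good solutions of (\ref{gausseq}) form a set of dimension at most $5p^2$. It therefore suffices to move every tuple to a good one. Using $O_p$ and discarding zero matrices, for which we require $\eta_\alpha=0$ in $P$, we may assume that the $\omega_\alpha$ are linearly independent.

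We first choose coordinates as in \cite{Ke}, \cite{Ki}, \cite{N}. Let $\Omega:=\omega_1\wedge\dots\wedge\omega_p$. Let $\Delta(\Omega)\subset\RR^m$ be the convex hull of the weights of the diagonal torus occurring in $\Omega$. Only finitely many polytopes $\Delta(g\Omega)$ occur for $g\in GL_m(\RR)$, and we may assume that $\Delta(\Omega)$ is one farthest from the origin. Let $d$ be its point nearest to the origin. Then $d_i\ge0$ and $\sum d_i=2p$.

Give the matrix entry $(i,j)$ the degree $d_i+d_j$. This filters the span of the $\omega_\alpha$ and so defines a flag in $\RR^p$. Applying the Gram--Schmidt process to this flag, we arrange by an element of $O_p$ that
$$
\omega_\alpha=\omega^0_\alpha+\hbox{terms of higher degree},
$$
where the $\omega_\alpha^0$ are linearly independent and homogeneous, of degrees $w_\alpha$. The part of $\Omega$ of lowest degree, namely $|d|^2$, is $\Omega_0:=\omega^0_1\wedge\dots\wedge\omega^0_p$. All this is preserved by the centralizer $L$ of $D:={\rm diag}(d_1,\dots,d_m)$. For $g\in L$ the polytope $\Delta(g\Omega)$ lies in the half-space $(\cdot,d)\ge|d|^2$, and its distance from the origin is at most $|d|$. Hence it contains $d$, and so $d\in\Delta(g\Omega_0)$.

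By compactness there is $c>0$ such that, for each $o\in L\cap O_m$, the point $d$ lies in the convex hull of those weights whose components in $o\Omega_0$ have norm greater than $c$. Let $\psi$ be the positive character of $L$ equal to $\prod s_i^{d_i}$ on positive diagonal matrices $s$. Writing $g=o'so$, we get $|g\Omega_0|\ge c\,\psi(g)$. Thus $f(g):=\log(|g\Omega_0|/\psi(g))$ is bounded below on $L$.

Let $u_1,\dots,u_p$ be an orthonormal basis of the space $\WW_0$ spanned by the matrices $g\omega^0_\alpha g^T$, and put $\rho:=\sum u_\alpha^2$. The $u_\alpha$ can be chosen homogeneous, so $\rho$ commutes with $D$. For symmetric $X$ commuting with $D$, the derivative of $f(e^{sX}g)$ at $s=0$ is $\tr X(2\rho-D)$. The second derivative is bounded by a constant times $|X|^2$, uniformly in $g$ and $s$. Hence $2\rho-D$ is as small as we wish once $f(g)$ is close enough to $\inf f$. We replace $\omega$ by its image under such a $g$.

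Let $P$ consist of the tuples $\eta$ in which each $\eta_\alpha$ has only entries of degree at least $w_\alpha$. Then $\omega\in P$. Grade $P$ by giving the entry $(i,j)$ of $\eta_\alpha$ the degree $w_\alpha+d_i+d_j$. The lowest part of a solution of (\ref{lin}) solves the same equation with $\omega^0$ in place of $\omega$, so it is enough to count solutions of the latter. Such a solution is determined by the tensor $\xi:=\sum\omega^0_\alpha\otimes\eta_\alpha$. It has the following properties: $\xi_{abij}+\xi_{ijab}$ is symmetric, and
\begin{equation}
\xi_{abij}=0\quad\hbox{unless}\quad d_a+d_b\le d_i+d_j.\label{support}
\end{equation}
The solutions $\xi\in\WW_0\otimes\WW_0^\perp$ form a subspace $\Xi$ of codimension at most $p^2$.

Let $\tau$ exchange the second and third indices, and let $\xi\in\Xi$. The symmetric tensor $\xi_{abij}+\xi_{ijab}$ has the same scalar product with $\xi$ as with $\tau\xi$. The first product is $|\xi|^2$. The second is $2(\xi,\tau\xi)$, since $\xi$ is symmetric in $a,b$ and in $i,j$. Therefore
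$$
\sum\xi_{abij}\xi_{aibj}=\frac12|\xi|^2.
$$
Adding the inequalities (\ref{support}) for the two factors, we see that only terms with $d_a\le d_j$ contribute. Let $\chi$ be the coordinate projection onto the components with $d_a\le d_j$, where $a$ is the first index and $j$ the last. Let $G$ be the compression of $\chi\tau$ to $\WW_0\otimes\RR^m\otimes\RR^m$. Then $(G\xi,\xi)=|\xi|^2/2$ on $\Xi$, whence $\dim\Xi\le4\|G\|^2$ in the Hilbert--Schmidt norm.

Let $\epsilon_i$ be the standard basis of $\RR^m$, and let $\chi_j$ project onto the span of the $\epsilon_a$ with $d_a\le d_j$. The matrix entry of $G$ from $u_\alpha\otimes\epsilon_i\otimes\epsilon_j$ to $u_\beta\otimes\epsilon_l\otimes\epsilon_{j'}$ is $\delta_{jj'}(u_\alpha\chi_ju_\beta)_{li}$. Hence $4\|G\|^2=4\sum_j\tr(\chi_j\rho\chi_j\rho)$, which is arbitrarily close to
$$
\sum_j\sum_{a:\,d_a\le d_j}d_a^2\le\sum_{a,j}d_ad_j=4p^2.
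$$
Thus $\dim\Xi\le4p^2$, and $\omega$ is good.\qed

\begin{lemma}\label{split}\sl Let $\theta:V\times V\to B$ be a real symmetric bilinear map, $\dim B=b$. Then $V=X+Y$, where $\dim X\le3\lceil\sqrt{2b}\,\rceil$ and $\theta(Y,Y)$ lies in the span of $\theta(X,X)$.
\end{lemma}

\noindent {\bf Proof:} We may assume $b>0$. Put $j:=\lceil\sqrt{2b}\,\rceil$ and let $\WW$ be the span of the components of $\theta$. For a symmetric form of rank $r\ge2j$, the $j$-tuples of vectors spanning an isotropic subspace have codimension at least $\binom{j+1}2$. Indeed, modulo the kernel of the form, the tuples of rank $i$ depend on at most $i(r-i)-\binom{i+1}2+ij$ parameters, and this is largest for $i=j$. Since $\binom{j+1}2>b\ge\dim\WW$, there is a subspace $X_1$ spanned by $j$ vectors such that all forms in $\WW_1:=\{\omega\in\WW:\omega|_{X_1}=0\}$ have rank less than $2j$. Let $Y$ be the kernel of a form $\omega_0\in\WW_1$ of maximal rank. Every $\omega\in\WW_1$ vanishes on $Y\times Y$, since otherwise $\omega_0+s\omega$ would have larger rank for small $s\ne0$. Take for $X$ the sum of $X_1$ and a complement to $Y$.\qed
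\vspace{0.3cm}

We combine these lemmas as follows. The implied constants in this section are absolute.

\begin{lemma}\label{count}\sl The reduced real metric algebras of dimension $n$ and index $q$ with $\dim\Ann V=e=q-t$ have at most $q^3/6-tq^2/64+O(n^2)$ moduli.
\end{lemma}

\noindent {\bf Proof:} By Witt's theorem we may fix the space $V$, its form, the subspace $N=\Ann V$ and the ideal $I\supset N$ of Lemma \ref{ideal}. We count products. The space $B:=N^\perp/N$ has $t$ negative squares, and $\theta(u,v):=uv+N$ is a flat map whose values span $B$. Fix decompositions $V=E\oplus N^\perp$ and $N^\perp=U_2\oplus I^\perp$, and put $U:=E\oplus U_2$. Thus $\dim E=e$ and $\dim U=q$. The product is determined by $\theta$ and by the cubic $\gamma(x):=\langle x^2,x\rangle$ on $E$.

For $v\in I^\perp$, the number $\langle\theta(x,v),w\rangle$ vanishes if $w\in I^\perp$ and equals $\langle\theta(x,w),v\rangle$ if $w\in U_2$. So $\theta(x,\cdot)$ is determined by its restriction to $U$. Fix a subspace $X\subset V$ of dimension $s$. Split $U$ into $l$ summands $U'$ of dimension at most $q/l+1$, and apply Lemma \ref{gauss} to each $X+U'$. It follows that $\theta|_{X\times V}$ depends on at most
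\begin{equation}
\frac{lt}2\left(s+\frac ql+2\right)^2+7ln^2\label{cost}
\end{equation}
parameters.

Suppose first that $e\le q/16$. Take $X=E$ and $l=16$. Together, $\gamma$ and $\theta|_{E\times V}$ determine multiplication by the elements of $E$. They thus determine the product, since $E$ generates $V$. The number of parameters is at most $e^3/6+q^3/8+O(n^2)\le q^3/6-q^3/64+O(n^2)$, as required.

Now let $e>q/16$. Choose $X$, $Y$ by Lemma \ref{split}, at a cost of $O(n^2)$ parameters. By (\ref{cost}) with $l=64$ and $s=O(\sqrt n)$, the choice of $\theta|_{X\times V}$ costs at most $tq^2/64+O(n^2)$. Fix these data, and let $B_X$ be the span of $\theta(X,X)$. Consider the difference $\delta$ of two maps $\theta$ with these data. It vanishes on $X\times V$, so by Lemma \ref{split} its values lie in $B_X$. By flatness,
$$
g_x(u,v,w):=\langle\delta(u,v),\theta(x,w)\rangle
$$
is symmetric in $u,v,w$ for each $x\in X$. Taking $w\in X$, we see that the values of $\delta$ lie in the isotropic space $R:=B_X\cap B_X^\perp$, which has dimension at most $t$.

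Let $x_1,\dots,x_s$ be a basis of $X$. Let $R_i\subset R$ be the subspace orthogonal to $\theta(x_1,V),\dots,\theta(x_i,V)$. Then $R_0=R$, and $R_s=0$ because $\theta(X,V)$ spans $B$. Put $t_i:=\dim R_{i-1}/R_i$. Let ${\mathcal D}_i$ be the space of all symmetric bilinear maps $\delta$ with values in $R_i$ for which every $g_x$ is symmetric. For $\delta\in{\mathcal D}_{i-1}$, the form $g_{x_i}$ vanishes when $w$ lies in the fixed subspace $\{w:\theta(x_i,w)\perp R_{i-1}\}$ of codimension $t_i$. So $g_{x_i}$ is a cubic in $t_i$ fixed variables, and it is zero exactly when $\delta\in{\mathcal D}_i$. Therefore
$$
\dim{\mathcal D}_0\le\sum\binom{t_i+2}3\le\binom{t+2}3.
$$
Counting $\gamma$ as well, we obtain the bound
$$
\frac{e^3+t^3}6+\frac{tq^2}{64}+O(n^2)=\frac{q^3}6-\frac{etq}2+\frac{tq^2}{64}+O(n^2).
$$
It remains to note that $etq/2\ge tq^2/32$.\qed
\vspace{0.3cm}

Finally, consider a complex factor $A_i\ne\CC$, and let $I\subset V_i$ be as in Lemma \ref{ideal}. Then $u:=\dim I\le a_i/2$ and $\dim I^\perp/I\le1$. Let $U$ be a complement to $I^\perp$. The trilinear form of $V_i$ is determined by its values on $U\times U\times V_i$. Those on $U\times U\times U$ give $\binom{u+2}3$ complex parameters. Those on $U\times U\times I$ are determined by the product of the nilpotent algebra $V_i/I^\perp$, which has $\binom{u+1}3$ structure constants in a triangular basis. The remaining values and the bilinear form give $O(a_i^2)$ parameters. Hence a complex factor has at most
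\begin{equation}
a_i^3/12+O(a_i^2)\label{complex}
\end{equation}
real moduli. Adding (\ref{complex}) and the bounds of Lemma \ref{count} over all factors and using (\ref{budget}), we get $\mu(k,q)\le q^3/6+O(n^2)$. This proves Theorem \ref{theorem1}.\qed

\section{Proof of Theorem \ref{theorem2}}\label{proof2}

Put
$$
\kappa(q):=\binom{q+3}4-q^2=\binom{q+2}4+\binom q3.
$$
We have $\kappa(0)=\kappa(1)=0$. The function $\kappa$ is superadditive, and it is strictly increasing for $q\ge1$. We will use two known facts.

(a) There are finitely many complex unital algebras of each dimension at most 6, up to isomorphism \cite{Po2}. The same then holds over $\RR$, since the real points of a complex orbit form finitely many real orbits.

(b) Let $T$ be a semipositive quartic depending essentially on $s$ variables, and let $b:=\dim S^2E/K$. Then $s\le b$, and if $s=b$, then $T=y_1^4+\dots+y_b^4$ in suitable coordinates. This is Cartan's theorem on exteriorly orthogonal forms (see \cite{M}).

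Let $V$ be a reduced real metric algebra of index $q$. Let $E$ be a complement to $V^2$ with basis $x_1,\dots,x_e$ and coordinates $y_1,\dots,y_e$, and put $t:=q-e$. Then $V$ is a quotient of the ideal $\mm=(x_1,\dots,x_e)$ of the polynomial ring. We describe it by Macaulay's dual polynomial. Define forms on $E$ by
$$
\lambda_d(x):=\langle x^{d-1},x\rangle,\qquad d\ge3,
$$
and regard their sum $\lambda$ as a functional on $\mm^2$. These forms determine $V$. Indeed, adding elements of $\Ann V$ to the $x_i$ makes $E$ isotropic without changing $\lambda$, and then $V$ is the quotient of $\mm$ by the kernel of $\lambda(fg)$.

The restriction $\beta$ of $\lambda(fg)$ to $f,g\in\mm^2$ depends only on $\lambda_{\ge4}$, and its rank is $\dim V-2e$. Let $K\subset S^2E$ consist of the quadratic parts of the elements of $\ker\beta$, and let $\WW:=K^\perp\subset S^2E^*$. The space $K$ is the preimage of $\Ann V+V^3$. So $\WW$ consists of the forms $\langle w,x^2\rangle$ with $w\in V^2\cap(V^3)^\perp$. Replace $x\in E$ by $x+w(x)$, where $w:E\to V^2\cap(V^3)^\perp$ is linear. This preserves $\lambda_{\ge4}$ and adds $3\langle w(x),x^2\rangle$ to $\lambda_3$. Hence {\it only the class of $\lambda_3$ modulo $\WW E^*$ matters}\, (cf. \cite{ER2}). The next lemma shows that each surviving parameter of $\lambda_3$ is paid for by a condition on $\lambda_4$.

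\begin{lemma}\label{trade}\sl Fix $\lambda_{\ge5}$, and let $\Lambda$ be a manifold of quartics $\lambda_4$ on which $\beta$ has constant rank. Then at each point of $\Lambda$
$$
\dim\Lambda+\codim_{S^3E^*}\WW E^*\le\binom{e+3}4.
$$
The inequality is strict unless $K$ is zero or is spanned by the square of a vector.
\end{lemma}

\noindent {\bf Proof:} The derivative of a family of symmetric forms of constant rank vanishes on the kernel. So tangent vectors to $\Lambda$ annihilate the span $K^2\subset S^4E$ of products of elements of $K$. It remains to compare $\codim\WW E^*$ with $\dim K^2$.

Let $\Gamma$ be the set of lexicographically largest monomials of elements of $K$. The smallest monomials of elements of $\WW$ are dual to the quadratic monomials outside $\Gamma$. Hence $\codim\WW E^*$ is at most the number of monomials $x_ix_jx_l$, $i\le j\le l$, whose quadratic divisors all lie in $\Gamma$. The map $x_ix_jx_l\mapsto(x_ix_j)(x_jx_l)$ sends these injectively to largest monomials of elements of $K^2$. This proves the inequality.

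If $\dim K\ge2$, then some $x_i^2x_j^2$ with $i<j$ is a product of two elements of $\Gamma$. It is not in the image of the map, so the inequality is strict. Let $\dim K=1$. An element of $S^3E$ annihilated by $\WW E^*$ has all its partial derivatives in $K$, and is therefore a cube. So $\codim\WW E^*=0<\dim K^2$ unless $K$ is spanned by a square.\qed
\vspace{0.3cm}

In particular, the algebras with given $\lambda_{\ge5}$ have at most $\binom{e+3}4$ moduli.

\begin{lemma}\label{tpositive}\sl In each dimension, the reduced algebras with $e\le1$ are finite in number. Those with $e\ge2$ and $t\ge1$ have fewer than $\kappa(e+t)$ moduli.
\end{lemma}

\noindent {\bf Proof:} If $e=1$, successive substitutions $x\mapsto x+cx^j$, $j=2,3,\dots$, remove all $\lambda_d$ except the highest one, which can be scaled to $\pm y^d$.

Let $e\ge2$, $t\ge1$. Take $I\supset\Ann V$ as in Lemma \ref{ideal}, and let $J\subset\mm$ be the preimage of $I^\perp$. This ideal has codimension $t$ in $\mm^2$, and $\lambda_{\ge5}$ is a functional on $\mm^5/\mm J^2$. The ideal is determined by the products $x_ix_j$ in $\mm^2/J$ and by the action of the $x_i$ on $\mm^2/J$, which is strictly triangular in a suitable basis. So $J$ depends on at most $t\binom{e+1}2+e\binom t2$ parameters. We claim that
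\begin{equation}
\dim\mm^5/\mm J^2\le e\binom{t+1}2+\binom{t+2}3.\label{high}
\end{equation}

Let $J_0$ be the initial ideal of $J$, where the initial monomial is the lexicographically largest one of lowest degree. Let $\OO$ be the set of the $t$ monomials in $\mm^2\setminus J_0$. It suffices to write each monomial $m\in\mm^5\setminus\mm J_0^2$ as $u_1u_2w$, where $u_1,u_2\in\OO$ and $w$ is a variable or lies in $\OO$. Choose five linear factors of $m$, and join two of them if their product lies in $J_0$. This graph has no two disjoint edges, so its edges form a star or a triangle. Its complement then has two disjoint edges. Hence $m=u_1u_2w$ with $u_1,u_2\in\OO$ and $w\ne1$. Choose such a factorization with $\deg w$ minimal.

If $w\notin J_0$, we are done. Otherwise $\deg w\ge2$, and by minimality $u_1x,u_2x\in J_0$ for each variable $x$ dividing $w$. Since $m\notin\mm J_0^2$, we must have $w=xx'$, and none of $u_1x$, $u_2x'$, $u_1u_2$ has a proper divisor in $J_0$. Write $u_1=zv_1$ and $u_2=z'v_2$, where $z,z'$ are variables. Then $m=(v_1x)(v_2x')(zz')$ has all three factors in $\OO$. This proves (\ref{high}).

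The number of moduli is thus at most $\kappa(q)-\Phi(e,t)$, where
$$
\Phi(e,t):=\kappa(e+t)-\binom{e+3}4-t\binom{e+1}2-et^2-\binom{t+2}3.
$$
Direct computation gives $\Phi(2,3)=3$ and $6\Phi(e,2)=2e^3+3e^2-17e-18$, which is positive for $e\ge3$. Also, for $q=e+t\ge4$,
$$
\Phi(e,t+1)-\Phi(e,t)=\binom{q+2}3-2q-1-et\ge\frac34q^2-2q-1>0.
$$
This settles all cases with $t\ge2$ except $e=t=2$. In that case $J$ has colength 5 in the polynomial ring, so by (a) we can choose the generators so that $J$ belongs to a finite list. By (\ref{high}) there are then at most $5+10<19=\kappa(4)$ moduli.

Let $t=1$. Then $J\supset\mm^3$, and $J/\mm^3$ is the kernel of a quadratic form $Q$, viewed as a functional on $S^2E$. Diagonalize $Q$, so that $x_ix_j\in J$ for $i\ne j$. Then $\mm J^2$ contains all quintic monomials with exponents at most 3. If $Q$ has rank at least 2, then for each $i$ the ideal $J$ contains some $f=x_i^2-cx_j^2$ with $j\ne i$. The products $fx_i^2x_l$, $l\ne i$, and $f^2x_i$ show that $\mm J^2=\mm^5$, so $\lambda_{\ge5}=0$. If $Q=y_1^2$, then $J=J_0$ and $\OO=\{x_1^2\}$. Hence $\lambda_{\ge5}=y_1^4\ell(y)+cy_1^6$ with $\ell$ linear, which leaves finitely many possibilities up to linear substitutions. In both cases there are at most $\binom{e+3}4=\binom{q+2}4<\kappa(q)$ moduli, because $q\ge3$.\qed
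\vspace{0.3cm}

If $t=0$, then $I=\Ann V$ and $V^2/\Ann V$ is positive definite. Hence $\lambda_{\ge5}=0$ and $T:=\lambda_4$ is semipositive. Consider all pairs $(T,\gamma)$ consisting of a semipositive quartic and a cubic on $E=\RR^q$. We take them up to linear substitutions and addition of elements of $\WW E^*$ to $\gamma$.

\begin{lemma}\label{tzero}\sl For $q\ge2$ these pairs have at most $\kappa(q)$ moduli, and those with $K\ne0$ have fewer.
\end{lemma}

\noindent {\bf Proof:} We use induction on $q$. Let $q=2$. If $K=0$, then $\gamma$ can be removed, and binary quartics have one modulus. If $K\ne0$, then by (b) we may assume that $T$ is $y_1^4+y_2^4$, $y_1^4$ or $0$. In the first case $\gamma$ can be removed. In the second it is taken modulo $y_1^2$ and reduces to $y_2^3$, $\pm y_1y_2^2$ or $0$. In the third it is a binary cubic. So there are finitely many classes with $K\ne0$.

Let $q\ge3$. Suppose first that $T(x)=0$ for some $x\ne0$. Then $x^2\in K$, and the identity $\beta(xx',xx')=\beta(x^2,x'^2)$ shows that $xE\subset K$. So we may assume that $T$ does not involve $y_q$. Write $\gamma=\gamma'(y_1,\dots,y_{q-1})+y_qQ(y)$, and bring $(T,\gamma')$ to its representative in $q-1$ variables. The form $Q$ matters only modulo $\WW$, and scaling $y_q$ removes one more parameter. If $T\ne0$, then $\WW\ne0$. If $T=0$, then $(T,\gamma')$ has at most $\kappa(q-1)-1$ moduli. In both cases the number of moduli is at most
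$$
\kappa(q-1)+\binom{q+1}2-2=\kappa(q)-\binom{q+1}3+2q-3<\kappa(q).
$$

Suppose now that $T(x)>0$ for all $x\ne0$. Then $K$ contains no non-zero square, and the stabilizer of $(T,\gamma+\WW E^*)$ in $GL_q(\RR)$ is compact. If it is finite, the class of the pair has dimension $q^2+\dim\WW E^*$, and Lemma \ref{trade} gives both assertions.

Otherwise the stabilizer contains a circle. We may assume that the circle lies in the standard maximal torus of $SO_q$ and, by averaging, that it fixes $\gamma$. In complex coordinates diagonalizing the torus, the invariant cubics and quartics are spanned by monomials, so only finitely many such spaces occur. Let $z$ be a coordinate on which the circle acts non-trivially. Write an invariant monomial of degree 3 or 4 as $z^i\bar z^jm$, where $m$ involves only the other $q-2$ coordinates. Then $m$ determines $i-j$, hence the parity of $i+j$, hence $i$ and $j$. So these pairs depend on at most $\binom{q+2}4<\kappa(q)$ parameters.\qed
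\vspace{0.3cm}

We return to $A=\prod A_i$. By Lemmas \ref{tpositive} and \ref{tzero}, a real factor has at most $\kappa(a_i)$ moduli. For $a_i\ge2$ equality requires $t=0$ and $K=0$, and hence $\dim V_i\ge2a_i+\binom{a_i+1}2$. By (a), a complex factor has no moduli if $a_i\le5$. If $a_i\ge6$, it is determined by a complex cubic form on $V_i$, so it has at most $2\binom{a_i+1}3\le\binom{a_i+2}4<\kappa(a_i)$ moduli. By (\ref{budget}), the total number of moduli is at most $\kappa(\sum a_i)\le\kappa(q)$. For $q\ge2$, equality forces there to be only one factor other than $\RR$. This factor is real and has $a_i=q$, so $n\ge2q+\binom{q+1}2$. Together with (\ref{lowerquartic}), this proves Theorem \ref{theorem2}.\qed

\section{Proof of Theorem \ref{theorem3}}\label{proof3}

We first show that cubics with continuous symmetries have few moduli.

\begin{lemma}\label{cubics}\sl For large $e$, real cubics in $e$ variables have $\binom e3$ moduli up to linear substitutions. Those with infinite stabilizer have at most $\binom e3-e^2/2+O(e)$ moduli.
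\end{lemma}

\noindent {\bf Proof:} Denote the two numbers by $m_e$ and $m'_e$. Then $\binom e3\le m_e\le\max\{\binom e3,m_e'\}$. Let $\xi\ne0$ be an endomorphism with
\begin{equation}
\gamma(\xi u,v,w)+\gamma(u,\xi v,w)+\gamma(u,v,\xi w)=0.\label{stab}
\end{equation}
Suppose that there are linearly independent vectors $v_1,v_2,v_3,\xi v_1,\xi v_2,\xi v_3$, and complete them to a basis by vectors $w_j$. Then (\ref{stab}) expresses the $3\binom{e-5}2$ coefficients $\gamma(\xi v_i,w_j,w_l)$ through the other ones. The Jordan form of $\xi$ depends on at most $e$ parameters. So these cubics have at most $\binom e3-e^2/2+O(e)$ moduli.

Otherwise, a maximal independent system of pairs $v_i,\xi v_i$ spans a space $S$ of dimension at most 4 such that $\xi v\in S+\RR v$ for all $v\notin S$. Then $\xi$ preserves $S$ and acts as a scalar $c$ on the quotient. Thus $L:=\ker(\xi-c)$ has codimension at most 4. If $c\ne0$, then $\gamma|_L=0$, which leaves $O(e^2)$ parameters. If $c=0$, then $\gamma(v,L,L)=0$ for some $v=\xi u\ne0$. In a basis containing $v$ and a basis of $L$, only $O(e)$ coefficients involving $v$ can be non-zero. Consequently, for large $e$,
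$$
m_e'\le\max\left\{\binom e3-\frac{e^2}2,\ m_{e-1}\right\}+O(e).
$$
Since $\binom e3-\binom{e-1}3=e^2/2+O(e)$, the non-negative integer $m_e-\binom e3$ eventually decreases strictly until it reaches zero, and then stays zero. Both assertions follow.\qed
\vspace{0.3cm}

Let $n=2q+r$, with $q$ large. From now on, implied constants may depend on $r$. Fix the discrete invariants of the factors of $A$, and suppose that the resulting family has more than $\binom q3$ moduli. Let $a_1$ be the largest of the $a_i$. By Lemma \ref{count}, (\ref{budget}) and (\ref{complex}), the number of moduli is at most $a_1^2q/6+O(q^2)$. Hence $a_1=q-O(1)$. The same estimates now show that $A_1$ is real and that the reduced part $V$ of $V_1$ has $t=O(1)$. Thus $e=q-O(1)$, and $b:=\dim V-2e$ is bounded. The other factors have bounded total dimension and contribute $O(1)$ moduli.

Suppose that $e\le q-1$. Let $\theta$ and $B$ be as in the proof of Lemma \ref{count}, and choose $v_1,\dots,v_b\in V$ such that the $\theta(v_i,v_i)$ span $B$. By flatness, if $\theta(x,v_i)=0$ for all $i$, then $\theta(x,\cdot)=0$. So $\lambda_{\ge4}$ is a polynomial in at most $b^2$ linear forms. Its degree is at most $b+3$, since $V$ acts nilpotently on $B$. Hence it depends on $O(q)$ parameters. Bringing $\lambda_3$ to its representative and using Lemma \ref{cubics}, we obtain at most $\binom{q-1}3+O(q)<\binom q3$ moduli, a contradiction.

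Thus $e=q$ and $t=0$. By (\ref{budget}), all other factors are equal to $\RR$. We have to count the pairs $(T,\gamma)$ of Section \ref{proof2} with $\dim\WW=b\le r$. Let $E_0\subset E$ be the space of directions along which $T$ is constant, and let $s\le b$ be its codimension.

Consider first the pairs for which $(T,\gamma+\WW E^*)$ has finite stabilizer. Their classes have dimension $q^2+\dim\WW E^*$. If $s<b$, then $T$ depends on at most $sq+O(1)$ parameters, which for large $q$ is less than $b(q-s)\le\dim\WW E^*$. If $s=b$, then by (b) the quartic $T$ depends on $bq=\dim\WW E^*$ parameters. In both cases there are at most $\binom{q+2}3-q^2=\binom q3$ moduli.

Now let $\xi\ne0$ lie in the Lie algebra of the stabilizer. Then $\xi E_0\subset E_0$. The elements of $\WW E^*$ vanish on $E\times E_0\times E_0$, so (\ref{stab}) holds for $u\in E$ and $v,w\in E_0$. Take $E_0$ to be a coordinate subspace. Then $T$ depends on $O(1)$ parameters, and the number of coefficients of $\gamma$ not belonging to $\gamma_0:=\gamma|_{E_0}$ is $\binom q3-\binom{q-s}3+O(q)$. If $\gamma_0$ has infinite stabilizer, Lemma \ref{cubics} gives at most $\binom q3-q^2/2+O(q)$ moduli in all. Otherwise $\xi|_{E_0}=0$, and so $\gamma(v,E_0,E_0)=0$ for some $v=\xi u\ne0$. Here $v\notin E_0$, because $\gamma_0$ has finite stabilizer. Taking $v$ as a basis vector, we see that $\binom{q-s+1}2$ of the coefficients not belonging to $\gamma_0$ vanish. This gives the same bound.

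Hence no family has more than $\binom q3$ moduli. In view of the lower bound in Theorem \ref{theorem1}, Theorem \ref{theorem3} is proved.\qed

\end{document}
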